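\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\par\vspace{1ex}}

\begin{document}

\begin{center}
{\Large\bf Flow-induced oscillations of a rigid body in a viscous stream
remain bounded at any Reynolds number.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A rigid body, free to translate and to rotate, is held by undamped springs in a
three-dimensional Navier-Stokes stream with nonzero mean velocity. We show that
its displacement, its velocity and the kinetic energy of the nearby fluid are
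bounded for all time, and that they eventually fall below bounds independent of
the initial state. No smallness is required of the Reynolds number, the initial
energy, the gusts or the external loads, and no frequency is excluded. The result
holds for every suitable weak solution, and such solutions exist for all data of
finite energy. Our growth condition on the elastic energy cannot be dropped.
\end{abstract}

\section{Introduction}

Consider a rigid body which at time $t$ occupies the set $\chi(t)+R(t)\Omega$,
where $\Omega\subset\R^3$ is a bounded Lipschitz domain, $\chi(t)$ is the centre of
mass and $R(t)\in SO(3)$. The body is attached to springs with elastic energy
$W(\chi,R)$. It is surrounded by a viscous incompressible fluid whose velocity at
infinity is $U(t)$. Write the fluid velocity at the point $\chi(t)+x$ as
$U(t)+u(x,t)$. With density and viscosity of the fluid equal to $1$, the motion is
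governed by
\begin{align}
&\partial_tu-\Delta u+((u-l)\cdot\nabla)u+\nabla\pi=0,\quad \dv u=0
\qquad\text{in }\R^3\setminus R(t)\overline\Omega,\label{ns}\\
&u=l+\omega\times x\ \text{ on }R(t)\partial\Omega,\qquad
u\to0\quad(|x|\to\infty),\label{bc}\\
&m\,l'=F+\int_{R\partial\Omega}\mathbb T\,\mathbf n\,do_x,\qquad
(J\omega)'=G+\int_{R\partial\Omega}x\times\mathbb T\,\mathbf n\,do_x,\label{newton}\\
&\chi'=l+U,\qquad R'y=\omega\times Ry\quad(y\in\R^3).\label{kin}
\end{align}
Here $m$ and $J(t)$ are the mass and the inertia tensor of the body, $\mathbb T$
is the stress tensor of $(u,\pi)$, and $\mathbf n$ points into the fluid. Moreover
\begin{equation}\label{loads}
F=-\nabla_\chi W(\chi,R)+g_1(t,R),\qquad G=G_W(\chi,R)+g_2(t,R),
\end{equation}
where $G_W$ is the elastic torque and $g_1,g_2$ are bounded loads. These loads
include the inertial terms $(|\Omega|-m)U'$ and $\int_{R\Omega}x\times U'\,dx$
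produced by an unsteady stream. There is no structural damping. The mean value of
$U$ is $\tau e_1$, with $e_1=(1,0,0)$ and an arbitrary Reynolds number $\tau>0$.

The stream is an unlimited source of energy. We ask whether this energy can
accumulate in the body and its neighbourhood, so that flutter, galloping or
resonance leads to ever larger oscillations.

Our starting point is the work of Deuring \cite{De} on a body with constant
velocity. He obtains pointwise decay in space and in time, without smallness
conditions, for solutions that are supposed to be bounded in $H^1$ for all time and
to differ from a steady flow by a field with square integrable gradient in
space-time. The second hypothesis excludes sustained oscillations. The first is a
uniform-in-time bound, and the usual energy method does not supply such a bound at
large Reynolds number. Indeed, that method leads to an inequality
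$E'+c\|\nabla u\|_2^2\le C$ for a modified total energy $E$. Since Poincar\'e's
inequality fails in an exterior domain, this only gives $E(t)=O(t)$. For linear
springs it leaves room for an amplitude of order $t^{1/2}$.

We will show that no growth occurs. Extend $u$ to the body by $l+\omega\times x$,
let $\varrho$ be the density of body and fluid, and put
\begin{equation}\label{energy}
E(t):=W(\chi,R)+\frac12\int_{\R^3}\varrho|u|^2dx,\qquad
E_\ell(t):=W(\chi,R)+\frac12\int_{\{x_1<\ell\}}\varrho|u|^2dx .
\end{equation}
Thus $E_\ell$ is the energy of everything except the part of the fluid at
distance more than $\ell$ downstream. Suppose that $W$ grows faster than linearly;
the precise assumptions are (\ref{W1})--(\ref{U}). Then there are numbers $M,L_*$,
independent of the initial data, such that every suitable weak solution satisfies
\begin{equation}\label{main1}
E_\ell(t)\le M\max\{\ell,\,L_*,\,E(0)\}\qquad\text{for a.e. }t>0\text{ and all }\ell>0 .
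\end{equation}
After a finite time the term $E(0)$ may be omitted. In particular,
\begin{equation}\label{main2}
\operatorname*{ess\,lim\,sup}_{t\to\infty}\;
\bigl(|\chi(t)|+|\chi'(t)|+|\omega(t)|\bigr)\le C
\end{equation}
with one constant $C$ for all solutions (Theorem \ref{T.main}). Suitable weak
solutions, which are weak solutions with a local energy inequality, exist for all
data of finite energy (Theorem \ref{T.ex}). In a steady stream they approach a
compact set of complete trajectories (Corollary \ref{C.attr}). If $W$ grows only
linearly, a fast stream carries the body away (Theorem \ref{T.sharp}).

The closest earlier results we know of concern the same type of model, with fewer
degrees of freedom. Bonheure, Galdi, Gazzola \cite{BGG1}, \cite{BGG2} studied
equilibria of a spring-mounted body in an unbounded stream, their stability below
a threshold, and the onset of oscillations by Hopf bifurcation. Bonheure, Galdi
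\cite{BG} constructed a time-periodic weak solution for a time-periodic stream of
any frequency. This rules out resonance in the sense that one bounded motion
exists, but it does not bound the motion starting from a given state. Gazzola,
Pata, Patriarca \cite{GPP} obtained an attractor in a bounded plane channel, where
Poincar\'e's inequality is available. To our knowledge, (\ref{main1}) and
(\ref{main2}) are the first bounds for the initial value problem
(\ref{ns})--(\ref{kin}) that hold for all time and for all data.

Let us indicate the method. If the energy is weighted by a function that decreases
in the direction of the stream over a length $\ell$, then convection damps it at
the rate $\tau/\ell$. The power supplied by the stream is bounded, so one expects
$E_\ell=O(\ell)$. In three dimensions, and at this level of energy, the nonlinear
flux is negligible for large $\ell$. Two parts of the system are not reached by this
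damping. The first is the fluid far upstream, which we control by a weight that
recedes and widens backward in time (Lemma \ref{L.up}). The second is the elastic
energy, which is neither convected nor dissipated. We control it by a virial
identity. That identity contains a term which is cubic in the unknowns, but it is
needed only with a coefficient of order $1/\ell$, and the displacement is $o(\ell)$
(Lemma \ref{L.damp}). The argument is closed by induction from large to small
lengths, so continuity in time of the weak solution is never used.

Several tools are borrowed. The cut-off near the body is Hopf's \cite{Ho}. Local
energy inequalities go back to Scheffer and to Caffarelli, Kohn, Nirenberg
\cite{CKN}, and their use for a priori bounds on large scales to
Lemari\'e-Rieusset \cite{LR}. The harmonic correction in section 3 is a variant of
Wolf's local pressure \cite{Wo}. Moving monotone weights play a similar role for
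the Korteweg-de Vries equation in Martel, Merle \cite{MM}. Weak solutions for a
free body in $\R^3$ were constructed by Serre \cite{Se}. For recent work on
prescribed motions of the body in a perturbative setting, see \cite{Ta}, \cite{As},
\cite{Pa}.

Our estimates are in $L^2$. We do not prove pointwise decay as in \cite{De}, nor
regularity or uniqueness. The proof does not cover plane flow or the case $\tau=0$,
and our constants are far too large for practical use.

\section{Notation. Various auxiliary results.}

We write $B_r$ for the open ball of radius $r$ around the origin, and $\|\;\|_r$
for the norm of $L^r(\R^3)$. Integrals without further indication extend over
$\R^3$. We assume that $\overline\Omega\subset B_1$ and that $\partial\Omega$ is
connected. The measurable function $\varrho_0$ equals $1$ outside $\Omega$, lies
between two positive constants, and satisfies $\int_\Omega\varrho_0\,x\,dx=0$. We
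put $\varrho(x,t):=\varrho_0(R(t)^Tx)$.

The function $W\in C^2(\R^3\times SO(3))$ is nonnegative, and for some $\kappa>0$,
\begin{gather}
\min_{R}W(\chi,R)/|\chi|\to\infty\quad(|\chi|\to\infty),\label{W1}\\
\chi\cdot\nabla_\chi W\ge\kappa W-\kappa^{-1},\qquad
|\nabla_\chi W|\le\kappa^{-1}(1+W).\label{W2}
\end{gather}
An example is a finite family of linear springs,
$W=\sum_jk_j|\chi+Ra_j-b_j|^2$ with $k_j>0$, plus any smooth nonnegative torsional
energy. The torque $G_W$ is defined by the requirement that
$W'=\nabla_\chi W\cdot\chi'-G_W\cdot\omega$ along any motion. The loads $g_1,g_2$
are bounded, measurable in $t$ and uniformly Lipschitz in $R$. Finally,
\begin{equation}\label{U}
U\in W^{1,\infty}(0,\infty)^3,\qquad
\sup_{t>0}\Bigl|\int_0^t(U-\tau e_1)\,ds\Bigr|<\infty .
\end{equation}
After a rotation of axes, this includes every Lipschitz periodic stream with nonzero mean.

The letters $c,C$ stand for positive constants depending only on
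$\Omega,\varrho_0,W,U,g_1,g_2$. They never depend on the solution or its initial
data. Further dependencies are indicated by subscripts.

Let $\mathcal H$ be the space of solenoidal fields $a\in L^2(\R^3)^3$ that coincide
on $\Omega$ with a rigid motion $l_a+\omega_a\times x$. We equip it with the inner
product $\int\varrho_0\,a\cdot\tilde a$. Put $\mathcal V:=\mathcal H\cap H^1(\R^3)^3$.
The set $\mathcal C$ of smooth, compactly supported elements of $\mathcal H$ that
are rigid near $\overline\Omega$ is dense in both spaces. This follows, after
subtracting an extension of the rigid part, from the density theorems for
solenoidal fields in exterior Lipschitz domains \cite[Chapter III]{Ga}. We set
$(R_*a)(x):=Ra(R^Tx)$.

A {\it weak solution} is a triple $(\chi,R,u)$ with the following properties. The
functions $\chi,R$ are locally Lipschitz on $[0,\infty)$. The field $u$ belongs to
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for all $T<\infty$, and
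$u(t)\in R(t)_*\mathcal H$, with rigid part $l+\omega\times x$. Equation (\ref{kin})
holds, and
\begin{equation}\label{weak}
\frac d{dt}\int\varrho\,u\cdot\varphi
=\int\varrho\,u\cdot\bigl(\partial_t\varphi+((u-l)\cdot\nabla)\varphi\bigr)
-\int\nabla u:\nabla\varphi+F\cdot l_\varphi+G\cdot\omega_\varphi
\end{equation}
for every Lipschitz field $\varphi$ with compact support in $\R^3\times[0,\infty)$
and $\varphi(t)\in R(t)_*\mathcal V$.

Here and below, a relation $Y'\le f$ means that
$-\int Y\vartheta'dt\le Y(0)\vartheta(0)+\int f\vartheta\,dt$ for all Lipschitz
functions $\vartheta\ge0$ with compact support in $[0,\infty)$, where $Y(0)$ is
computed from the initial data. Equations are understood likewise. We call $t$ a
{\it good time} if $t=0$ or if $t$ is a Lebesgue point of $u:(0,\infty)\to L^2$. All
quantities $Y$ that occur depend continuously on $(t,u(t))$, so such relations may
be integrated between any two good times. We put
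\[
n(t):=\|u(t)\|_{L^2(B_6)},\qquad N(t):=\|u(t)\|^2_{H^1(B_6)},
\]
and note that $|l|+|\omega|\le Cn$ and $n^2\le N$.

\begin{lemma}[\mbox{\cite{Ho}; \cite[section III.6]{Ga}}]\label{L.hopf}
Let $\delta(x):=\operatorname{dist}(x,\Omega)$. For $\epsilon>0$ there is
$\theta\in C_0^\infty(B_2)$ with $0\le\theta\le1$, $\theta=1$ near
$\overline\Omega$, and $\theta+|\nabla\theta|\le\epsilon/\delta$ outside
$\overline\Omega$. Moreover
$\|w/\delta\|_{L^2(B_2\setminus\overline\Omega)}\le C\|w\|_{H^1(B_2)}$ if
$w\in H^1(B_2)$ vanishes on $\Omega$.
\end{lemma}

Fix $\eta_0\in C^\infty(\R)$ with $\eta_0=1$ on $(-\infty,-1]$, $\eta_0=0$ on
$[1,\infty)$, $\eta_0'<0$ on $(-1,1)$, and $\eta_0(s)=e^{-1/(1-s)}$ for $s<1$ close
to $1$. Then
\begin{equation}\label{eta}
-\eta_0'\ge c\,\eta_0\quad\text{on }[-1/2,\infty).
\end{equation}
For a matrix field $A$, put
$\mathfrak P(A):=-\Delta^{-1}\partial_i\partial_jA_{ij}$, with summation over
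repeated indices.

\begin{lemma}\label{L.slab}
Let $a\in\R$, $\rho>0$, $\eta(x):=\eta_0((x_1-a)/\rho)$,
$\Sigma:=\{|x_1-a|<\rho\}$ and $u\in H^1(\R^3)^3$. Put
\[
A:=\int_{\{x_1<a+2\rho\}}|u|^2,\qquad
B:=\sup_{r\ge\rho}\frac1r\int_{\{x_1<a+r\}}|u|^2,\qquad d:=\|\nabla(\eta^4u)\|_2 .
\]
Then $\|\eta^2u\|_3^2\le CA^{1/2}d$ and $\|\eta^3u\|_4\le CA^{1/8}d^{3/4}$. On
$\Sigma$ we have $\eta^4\,\mathfrak P(u\otimes u)=p_1+p_2+p_3$ with
\[
\|p_1\|_{L^{3/2}(\Sigma)}\le CA^{1/2}d,\qquad
\|p_2\|_{L^{4/3}(\Sigma)}\le C\rho^{-3/4}A,\qquad
\|p_3\|_{L^2(\Sigma)}\le C\rho^{-1/2}B .
\]
\end{lemma}
\pf The first two estimates follow from H\"older's inequality and
$\|\eta^4u\|_6\le Cd$. Put $p_1:=\mathfrak P(\eta^4u\otimes u)$ and use the
Calder\'on-Zygmund inequality. The remainder is a commutator, bounded pointwise by
\[
C\int\min\{1,|x-y|/\rho\}\,|x-y|^{-3}\,|u(y)|^2\,dy .
\]
Let $p_2$ be its part with $|x-y|<\rho$, and $p_3$ the other part. The function
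$\rho^{-1}|x|^{-2}$ has norm $C\rho^{-3/4}$ in $L^{4/3}(B_\rho)$, and for
$x\in\Sigma$ only points with $y_1<a+2\rho$ contribute to $p_2$. This gives the
bound on $p_2$. Next,
\[
\int_{\Sigma\cap\{|x-y|>\rho\}}|x-y|^{-6}dx\le
C\rho\,(\rho+\operatorname{dist}(y,\Sigma))^{-4}.
\]
We apply Minkowski's inequality and split the $y$-space along the planes
$y_1=a+2^j\rho$. This yields
$\|p_3\|_{L^2(\Sigma)}\le C\rho^{1/2}\sum_{j\ge1}(2^j\rho)^{-2}\,2^j\rho\,B$.\eop

\section{The pressure away from the body. Definition of suitable weak solutions.}

We need the pressure only for $|x|>4$, and we construct it there by a method that
requires no regularity near $\partial\Omega$. Fix $\zeta_0\in C_0^\infty(B_3)$ with
$\zeta_0=1$ on $B_2$. For a smooth solenoidal field $a$ on $B_4$, put
\[
(\mathfrak Ka)(y):=\curl\Bigl(\zeta_0(y)\int_0^1s\,a(sy)\times y\,ds\Bigr).
\]
This field is solenoidal, has its support in $B_3$, and equals $a$ on $B_2$. With
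$\mathfrak N(x):=-1/(4\pi|x|)$, define
$k(x,\cdot):=\mathfrak K\bigl(\nabla\mathfrak N(\cdot-x)\bigr)$ for $|x|>4$. Then
$k$ is harmonic in $x$, and
\begin{equation}\label{k}
|\partial_x^\alpha\partial_y^\beta k(x,y)|\le C_{\alpha,\beta}\,|x|^{-2-|\alpha|}.
\end{equation}

In the next two lemmas, $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and
$b\in L^\infty(0,T;L^2)$ are solenoidal fields on $\R^3$, and
$l\in L^\infty(0,T)^3$. We set
\begin{equation}\label{qh}
\begin{gathered}
S_{ij}:=\partial_ju_i-u_i(b_j-l_j),\qquad p:=\mathfrak P(u\otimes b),\\
q(x,t):=-\int k(x,y)\cdot u(y,t)\,dy,\qquad
h(x,t):=-\int S(y,t):\nabla_yk(x,y)\,dy,
\end{gathered}
\end{equation}
where $S:\nabla a=S_{ij}\partial_ja_i$. We suppose that
$\frac d{dt}\int u\cdot\varphi=-\int S:\nabla\varphi$ for all solenoidal
$\varphi\in C_0^\infty(\R^3\setminus\overline{B_1})^3$. A weak solution has this
property with $b=u$.

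\begin{lemma}\label{L.press}
For $|x|>4$, the field $z:=u+\nabla q$ is solenoidal and satisfies
$\partial_tz=\dv S-\nabla(p+h)$.
\end{lemma}
\pf The function $q$ is harmonic, so $\dv z=0$. Take
$\varphi\in C_0^\infty(\{|x|>4\})^3$ and put $\Phi:=\mathfrak N*\dv\varphi$. The
field $\tilde\varphi:=\varphi-\nabla\Phi+\mathfrak K\nabla\Phi$ is smooth and
solenoidal, and it vanishes on $B_2$. It is an admissible test field: near
infinity it is the curl of $-\curl(\mathfrak N*\varphi)=O(|x|^{-2})$, and this
potential may be cut off. We have
$(\mathfrak K\nabla\Phi)(y)=\int k(x,y)\dv\varphi(x)\,dx$. Since $\dv u=0$, we also
have $\int u\cdot\nabla\Phi=0$ and $\int S:\nabla^2\Phi=\int p\dv\varphi$. Therefore
\[
\int u\cdot\tilde\varphi=\int z\cdot\varphi,\qquad
-\int S:\nabla\tilde\varphi=-\int S:\nabla\varphi+\int(p+h)\dv\varphi ,
\]
which proves the lemma.\eop

A {\it weight} is a function $\phi(x,t)$ that is locally Lipschitz in $t$ with
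values in $C_b^3(\R^3)$ and takes a value $\phi_0(t)$ independent of $x$ on $B_5$.
For such $\phi$ we put
\begin{align*}
Q_\phi&:=-\int q\,(u+\tfrac12\nabla q)\cdot\nabla\phi,\\
Z_\phi&:=\int\bigl[\,h\,u\cdot\nabla\phi+S:\nabla(q\nabla\phi)
-(p+h)\dv(q\nabla\phi)\,\bigr]+Q_{\partial_t\phi}.
\end{align*}

\begin{lemma}\label{L.far}
If $u\otimes b\in L^2(\R^3\times(0,T))$ and $\phi$ is a weight with $\phi_0=0$, then
\[
\frac d{dt}\Bigl(\frac12\int\phi|u|^2+Q_\phi\Bigr)+\int\phi|\nabla u|^2
=\frac12\int|u|^2\bigl(\partial_t\phi+\Delta\phi+(b-l)\cdot\nabla\phi\bigr)
+\int p\,u\cdot\nabla\phi+Z_\phi .
\]
\end{lemma}
\pf On $\{|x|>4\}$ we have $z\in L^2(0,T;H^1)$ and
$\partial_tz\in L^2(0,T;H^{-1})$. Hence
$\frac d{dt}\frac12\int\phi|z|^2=\frac12\int\partial_t\phi\,|z|^2
+\langle\partial_tz,\phi z\rangle$. Since $u+\frac12\nabla q$ is solenoidal,
$\frac12\int\phi|z|^2=\frac12\int\phi|u|^2+Q_\phi$, and the same holds with
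$\partial_t\phi$ in the place of $\phi$. Now write
$\phi z=\phi u-q\nabla\phi+\nabla(\phi q)$. The gradient does not contribute to
$\langle\partial_tz,\phi z\rangle$. In the other two terms we insert Lemma
\ref{L.press} and integrate by parts.\eop

We call a weak solution {\it suitable} if, with $b=u$ in (\ref{qh}),
\begin{equation}\label{LEI}
\begin{aligned}
\frac d{dt}\Bigl(\frac12\int\varrho\,\phi|u|^2+Q_\phi\Bigr)+\int\phi|\nabla u|^2
\le{}&\frac12\int\varrho|u|^2\bigl(\partial_t\phi+\Delta\phi+(u-l)\cdot\nabla\phi\bigr)\\
&+\int p\,u\cdot\nabla\phi+Z_\phi+\phi_0\,(F\cdot l+G\cdot\omega)
\end{aligned}
\end{equation}
for all weights $\phi\ge0$ that vanish for large $|x|$. This is the usual local
energy inequality for the pressure $\pi=p+h+\partial_tq$, with the term containing
$\partial_tq$ integrated by parts in time. By Lemma \ref{L.far}, applied to
$\phi-\phi_0$, a weak solution is suitable whenever it satisfies the global energy
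equation and belongs to $L^4(\R^3\times(0,T))$ for all $T$.

From (\ref{k}), after an integration by parts in the viscous part of $h$, we get
for any weak solution
\begin{equation}\label{qhest}
|q|+|\nabla q|+|\nabla^2q|\le Cn\,|x|^{-2},\qquad
|h|\le C(n+n^2)\,|x|^{-2}\qquad(|x|>4).
\end{equation}
Moreover $u\in L^3$ and $p\in L^{3/2}$ on $\R^3\times(0,T)$. So we may replace
$\phi$ by $\zeta_0(x/r)\phi$ and let $r\to\infty$. It follows that (\ref{LEI}) holds
for all weights $\phi\ge0$.

\section{Existence of suitable weak solutions.}

\begin{theorem}\label{T.ex}
For any $\chi_0\in\R^3$, $R_0\in SO(3)$ and $u_0\in(R_0)_*\mathcal H$, there is a
suitable weak solution with these initial data. Assumption (\ref{W1}) is not needed
here.
\end{theorem}
\pf Fix a linear map $\mathcal L:\mathcal H\to\mathcal C$ such that $\mathcal La$
depends only on $(l_a,\omega_a)$ and equals $a$ on $\Omega$. Take a sequence of
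solenoidal fields in $C_0^\infty(\R^3\setminus\overline\Omega)^3$ that is an
orthonormal basis of $\{a\in\mathcal H:a|\Omega=0\}$, and let $\Pi_j$ be the
orthogonal projection onto the span of its first $j$ elements. Put
$J_j:=\mathcal L+\Pi_j(I-\mathcal L)$. This operator has finite rank, maps into
$\mathcal C$ and preserves the rigid part. Furthermore $J_ja\to a$, and
$J_ja_j\rightharpoonup a$ whenever $a_j\rightharpoonup a$.

Write $u=R_*v$ and $V:=l_v+\omega_v\times x$. For fixed $j$ we consider (\ref{kin})
together with
\begin{equation}\label{approx}
\begin{aligned}
\frac d{dt}\int\varrho_0\,v\cdot a={}&\int\varrho_0\,v\cdot(\omega_v\times a)
+\int v\cdot((J_jv-V)\cdot\nabla)a-\int\nabla v:\nabla a\\
&+R^TF\cdot l_a+R^TG\cdot\omega_a\qquad(a\in\mathcal C),
\end{aligned}
\end{equation}
and $v(0)=J_j(R_0^T)_*u_0$. This is (\ref{weak}) for $\varphi=R_*a$, with the
transport field $u-l$ replaced by $b-l$, where $b:=R_*J_jv$.

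We solve this problem by Galerkin's method with a basis taken from $\mathcal C$.
For $a=v$ the first two integrals on the right vanish, so the Galerkin solutions
satisfy
\[
E'+\|\nabla v\|_2^2=U\cdot\nabla_\chi W+g_1\cdot l+g_2\cdot\omega\le C(1+E)
\]
by (\ref{W2}). They are therefore global and bounded in
$L^\infty(0,T;\mathcal H)\cap L^2(0,T;\mathcal V)$, uniformly also in $j$. Their
inner products with each basis element are equicontinuous. Along a subsequence,
$v(t)$ thus converges weakly, and $\chi,R,l_v,\omega_v,J_jv$ converge, in each case
uniformly on $[0,T]$. The limit solves (\ref{approx}).

Next we show that $|x|v\in L^\infty(0,T;L^2)$. The field $b$ is bounded, and its
support lies in a fixed ball. By Lemma \ref{L.press}, outside a larger ball $B_r$
we have $\partial_tz=\Delta z+(l\cdot\nabla)z-\nabla\Pi$, where
$\Pi:=p+h+l\cdot\nabla q$ is $O(|x|^{-2})$ uniformly on $(0,T)$. Let $\beta$ be
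bounded and vanish on $B_{2r}$, with $|\nabla\beta|\le1$. Testing with $\beta^2z$
gives $\frac d{dt}\|\beta z\|_2^2\le C'(1+\|\beta z\|_2^2)$, with $C'$ independent
of $\beta$. Since $v(0)$ has compact support and $\nabla q=O(|x|^{-3})$, the claim
follows on letting $\beta\uparrow(|x|-2r)_+$.

Consequently $\partial_tv\in L^2(0,T;\mathcal V')$. We may therefore take $a=v$ and
obtain $\frac d{dt}\frac12\int\varrho|u|^2+\|\nabla u\|_2^2=F\cdot l+G\cdot\omega$.
We multiply this by $\phi_0$ and add Lemma \ref{L.far} for $\phi-\phi_0$. The result
is (\ref{LEI}) with equality, with $b$ as transport field and in (\ref{qh}).

Finally let $j\to\infty$, and mark the solutions just found by an index $j$. As
before, along a subsequence, $v_j(t)\rightharpoonup v(t)$ uniformly on bounded
intervals, and $\chi_j,R_j,l_j,\omega_j$ converge uniformly there. By the bound in
$L^2(0,T;H^1)$ and Ehrling's lemma, $u_j\to u$ in $L^2(0,T;L^4_{loc})$. Moreover:
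\begin{itemize}
\item $b_j\rightharpoonup u$ weakly-$*$ in $L^\infty(0,T;L^2)$, and hence
$p_j\rightharpoonup p$ in $L^2(0,T;L^{3/2})$;
\item $h_j\rightharpoonup h$ weakly-$*$ in $L^\infty$;
\item $q_j\to q$ locally uniformly, with all spatial derivatives.
\end{itemize}
This suffices to pass to the limit in (\ref{approx}), also for time-dependent
Lipschitz test fields with compact support, and so (\ref{weak}) holds. If $\phi$
vanishes for large $|x|$, every term of the local energy equation other than
$\int\phi|\nabla u_j|^2$ contains at most one factor that converges only weakly, and
thus converges. The dissipation term is lower semicontinuous because $\phi\ge0$.
The initial data converge strongly. This proves (\ref{LEI}).\eop

\section{The momentum of the body and of the adjacent fluid.}

The following lemma bounds the hydrodynamic force, up to a time derivative, by a
small multiple of the local norm $N$ plus a constant.

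\begin{lemma}\label{L.mom}
Let $\epsilon>0$. For any weak solution there is a locally absolutely continuous
function $P:[0,\infty)\to\R^3$, given at good times by a continuous function of
$(R(t),u(t))$, such that
\[
|P|\le C_\epsilon\,n,\qquad P'=F+H,\qquad|H|\le\epsilon N+C_\epsilon .
\]
\end{lemma}
\pf Take $\theta$ from Lemma \ref{L.hopf}, with a parameter $\epsilon'$. Let
$x_0:=\int x\,\theta/\int\theta$, and for $e\in\R^3$ put
$a_e:=\curl\bigl(\frac12\theta\,e\times(x-x_0)\bigr)$. Then $a_e\in\mathcal C$,
$a_e=e$ near $\overline\Omega$, and $|a_e|\le C\epsilon'|e|/\delta$ outside
$\overline\Omega$. By the choice of $x_0$ the potential of $a_e$ has mean zero. Hence
all moments of $a_e$ of order zero and one vanish.

Put $\varphi_e:=R_*a_{R^Te}$ and define $P$ by
$P\cdot e=\int\varrho\,u\cdot\varphi_e$. By (\ref{kin}),
\[
\partial_t\varphi_e+((\omega\times x)\cdot\nabla)\varphi_e
=\omega\times\varphi_e-\varphi_{\omega\times e}=:\psi .
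\]
Both $\psi$ and $w:=u-l-\omega\times x$ vanish on the body, and $\psi$ is orthogonal
to all affine fields. So (\ref{weak}) yields $P'=F+H$ with
\[
H\cdot e=\int w\cdot\psi-\int((w\cdot\nabla)u)\cdot\varphi_e
-\int\nabla u:\nabla\varphi_e .
\]
We have $|\omega|+\|w\|_{H^1(B_2)}\le CN^{1/2}$. For $|e|=1$, Lemma \ref{L.hopf}
therefore bounds the first two integrals by $C\epsilon'N$. The third is at most
$C_{\epsilon'}N^{1/2}$. It remains to choose $\epsilon'$ small.\eop

\begin{corollary}\label{C.mom}
For any $\epsilon>0$, the function $P$ may be chosen such that
\begin{align}
F\cdot l+G\cdot\omega+(W+U\cdot P)'&\le\epsilon N+C_\epsilon,\label{power}\\
(\chi\cdot P)'&\le-\kappa W+C_\epsilon(1+|\chi|)(1+N).\label{virial}
\end{align}
\end{corollary}
\pf By (\ref{kin}) and (\ref{loads}), the elastic force and torque cancel on the
left of (\ref{power}). What remains is
$g_1\cdot(l+U)+g_2\cdot\omega+U'\cdot P+U\cdot H$, so (\ref{power}) follows from
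Lemma \ref{L.mom} with a smaller parameter. Further,
$(\chi\cdot P)'=(l+U)\cdot P-\chi\cdot\nabla_\chi W+\chi\cdot(g_1+H)$, and we use
(\ref{W2}).\eop

\section{Energy estimates in half-spaces.}

In this section we fix a suitable weak solution, a good time $t_0$, and
$t_1\in(t_0,\infty]$. For some numbers $M\ge1$ and $L\ge6$, we suppose that
\begin{equation}\label{H}
E_\ell(t)\le M\ell\qquad\text{for all }\ell\ge L\text{ and all good times }t\in[t_0,t_1).
\end{equation}
Our aim is to replace $M$ by a constant that does not depend on it. Accordingly,
$c$ and $C$ are independent of $M$, whereas $C_M$ may depend on $M$. None of them
depends on $L,\ell,t_0,t_1$. The phrase ``for large $L$'' means for $L\ge L_*(M)$,
with a threshold independent of the solution.

Put $X(t):=\chi(t)-\int_0^t(U-\tau e_1)\,ds$, so that $X'=l+\tau e_1$. Since
$W\le ML$, it follows from (\ref{W1}) and (\ref{U}) that
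\begin{equation}\label{small}
1+|\chi|+|X|\le\alpha_M(L)\,L,\quad\text{where }\alpha_M(L)\to0\ (L\to\infty);
\qquad n^2\le C_ML .
\end{equation}
We take $L$ so large that $|X|\le L$. We will use $\eta=\eta_0((x_1-a)/\rho)$ with
two choices of parameters:
\[
\begin{array}{lllll}
\text{(I)}&\rho=16\,\ell,&a=-X_1(t),&\Lambda=\ell,&\sigma=1;\\[0.5ex]
\text{(II)}&\rho=L+\tau(t_*-t)/4,&a=-X_1(t)-3\rho,&\Lambda=L,&\sigma=\rho.
\end{array}
\]
In (I), $\ell\ge L$ is fixed. In (II), $t_*>t_0$ is fixed and only times $t\le t_*$
are considered. In case (I) we have $\eta\ge\eta_0(1/8)>0$ on $\{x_1<\ell\}$, and
$B_6$ lies in the slab $\Sigma$ of Lemma \ref{L.slab}. In case (II) we have $\eta=0$
on $\{x_1>-\rho\}$. In both cases $\Lambda,\sigma\le\rho$, and by (\ref{H}) and
(\ref{small}) the quantities in Lemma \ref{L.slab} satisfy
\begin{equation}\label{AB}
A+n^2\le C_M\Lambda,\qquad B\le C_M .
\end{equation}

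Put $\Psi:=\eta^8$. Fix $\zeta_1\in C_0^\infty(B_6)$ with $0\le\zeta_1\le1$ and
$\zeta_1=1$ on $B_5$, and define the weight
\[
\phi(x,t):=\Psi(x,t)+\zeta_1(x)\bigl(\Psi(0,t)-\Psi(x,t)\bigr).
\]
In case (II), $\phi=\Psi$ and $\phi_0=0$. In case (I), $\phi-\Psi$ is supported in
$B_6$, its norm in $C_b^3$ is at most $C/\rho$, and that of its time derivative is
at most $C(1+n)/\rho$. So $\Psi/2\le\phi\le2\Psi$ for large $L$.

\begin{lemma}\label{L.loc}
Put $d:=\|\nabla(\eta^4u)\|_2$ and
$\varepsilon:=\rho^{-1}\sigma^{-1/2}\Lambda^{1/2}$. In both cases, for large $L$, we
have $|Q_\phi|\le C_M$ and
\begin{align*}
\frac d{dt}\Bigl(\frac12\int\varrho\,\phi|u|^2+Q_\phi\Bigr)+\frac{d^2}8
\le{}&\frac12\int\varrho|u|^2(\partial_t-l\cdot\nabla)\Psi\\
&+\phi_0(F\cdot l+G\cdot\omega)+C_M\,\varepsilon\,(1+n^2).
\end{align*}
\end{lemma}
\pf We estimate the terms in (\ref{LEI}). Note that $\varepsilon\le1$, and that
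\begin{equation}\label{eps}
\rho^{-1}(\Lambda/\rho)^\gamma\le\varepsilon\qquad\text{for }\gamma\ge1/2 .
\end{equation}
For $j=1,2,3$ we have $|\nabla^j\phi|\le C\rho^{-1}\eta^{8-j}$, and
$|\nabla\partial_t\phi|\le C\rho^{-1}(1+n)$. These derivatives vanish outside
$\Sigma\cap\{|x|\ge\max\{5,\sigma\}\}$.

First, $d^2\le4\int\phi|\nabla u|^2+C\rho^{-2}A$ and
$\int|u|^2|\Delta\Psi|\le C\rho^{-2}A$, where $\rho^{-2}A\le C_M\varepsilon$.
Replacing $\phi$ by $\Psi$ in $(\partial_t+\Delta-l\cdot\nabla)\phi$ causes an error
only in case (I). This error is at most $C\rho^{-1}(1+n)n^2\le C_M\varepsilon n^2$.

Secondly, by Lemma \ref{L.slab} and Young's inequality,
\begin{align*}
\int(\varrho|u|^3+|p||u|)\,|\nabla\phi|
&\le C\rho^{-1}\bigl(A^{3/4}d^{3/2}+\rho^{-3/4}A^{9/8}d^{3/4}+\rho^{-1/2}BA^{1/2}\bigr)\\
&\le\frac{d^2}{16}+C\rho^{-1}\bigl((A/\rho)^3+(A/\rho)^{9/5}+B(A/\rho)^{1/2}\bigr).
\end{align*}
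By (\ref{AB}) and (\ref{eps}), this is at most $d^2/16+C_M\varepsilon$.

Thirdly, let $f(x):=|x|^{-2}$ for $|x|\ge\sigma$, and $f(x):=0$ otherwise. Then
$\|f\|_r\le C\sigma^{-1/2}$ for $r\in\{2,3,4\}$. In $Z_\phi$ we write
$\int\nabla u:\nabla(q\nabla\phi)=-\int u\cdot\Delta(q\nabla\phi)$. With
(\ref{qhest}), (\ref{AB}) and Lemma \ref{L.slab} we then get
\begin{align*}
|Z_\phi|&\le\frac C\rho\int_\Sigma\Bigl[(n+n^2)f\,(|u|+nf)
+nf\,\eta^4(|u|^2+|p|)\Bigr]\\
&\le C_M\,\rho^{-1}\sigma^{-1/2}\Bigl[(n+n^2)\Lambda^{1/2}
+n\bigl(\Lambda^{1/2}d+\rho^{-3/4}\Lambda+\rho^{-1/2}\bigr)\Bigr]\\
&\le C_M\,\varepsilon\,(1+n^2+nd)\le\frac{d^2}{16}+C_M\,\varepsilon\,(1+n^2).
\end{align*}
In the same way, $|Q_\phi|\le C_M\varepsilon n\le C_M\Lambda/\rho\le C_M$.\eop

In case (I) we have $u=\eta^{-4}(\eta^4u)$ on $B_6$, so Sobolev's inequality gives
$N\le C_*d^2$ with a numerical constant $C_*$. From now on, $P$ is the function
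from Corollary \ref{C.mom} with $\epsilon=1/(32C_*)$. The energy far upstream is
measured by
\[
\mathfrak U(t):=\int_{\{x_1+X_1(t)<-8L\}}|u(x,t)|^2\,dx .
\]

\begin{lemma}\label{L.damp}
For large $L$ and any $\ell\ge L$, there is a function $Y$ on $[t_0,t_1)$ such
that, with the choice (I),
\begin{gather}
c\,E_\ell-\ell\le Y\le C\,E_{17\ell}+\ell,\label{Y1}\\
Y'+\frac c\ell\,Y+\frac{d^2}{32}\le C\Bigl(1+\frac{\mathfrak U}\ell\Bigr).\label{Y2}
\end{gather}
Moreover, for any interval $I\subset(t_0,t_1)$ of length at most $\ell$,
\begin{equation}\label{diss}
\int_I\Bigl(N+\int_{\{x_1<\ell\}}|\nabla u|^2dx\Bigr)dt\le C_M\,\ell .
\end{equation}
\end{lemma}
\pf With a number $K>0$ to be chosen in dependence on $M$, put
\[
Y:=\frac12\int\varrho\,\phi|u|^2+Q_\phi+\phi_0\,(W+U\cdot P)+\frac K\ell\,\chi\cdot P,
\qquad Y_0:=W+\int\varrho\,\Psi|u|^2 .
\]
We add the derivatives of the last two terms of $Y$ to the inequality in Lemma
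\ref{L.loc}, and estimate the resulting terms.

Since $X'=l+\tau e_1$, we have
$(\partial_t-l\cdot\nabla)\Psi=\tau\partial_1\Psi\le0$. By (\ref{eta}), this is at
most $-c\Psi/\ell$ where $x_1+X_1\ge-8\ell$. Hence
\[
\frac12\int\varrho|u|^2(\partial_t-l\cdot\nabla)\Psi
\le-\frac c\ell\int\varrho\,\Psi|u|^2+\frac C\ell\,\mathfrak U .
\]
By (\ref{power}) and $0\le\phi_0\le1$,
\[
\phi_0\bigl(F\cdot l+G\cdot\omega+(W+U\cdot P)'\bigr)\le\frac{d^2}{32}+C .
\]
Next, $|\phi_0'|\le C(1+n)/\ell$ and $W\le M\ell$. So Young's inequality gives
\[
|\phi_0'|\,W\le\frac{d^2}{32}+C\,\frac W\ell+C\,\frac{W^2}{\ell^2}
\le\frac{d^2}{32}+C_0M\,\frac W\ell,\qquad
|\phi_0'|\,|U\cdot P|\le\frac C\ell\,(1+d^2),
\]
with $C_0$ independent of $M$. We choose $K:=(C_0M+1)/\kappa$. Then by
(\ref{virial}) and (\ref{small}),
\[
\frac K\ell\,(\chi\cdot P)'\le-(C_0M+1)\,\frac W\ell+C_M\,\alpha_M(L)\,(1+d^2).
\]
Since $\varepsilon\le L^{-1/2}$, we arrive at
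\[
Y'+\frac c\ell\,Y_0+\frac{d^2}{16}\le C\Bigl(1+\frac{\mathfrak U}\ell\Bigr)
+C_M\bigl(L^{-1/2}+\alpha_M(L)\bigr)(1+d^2).
\]
For large $L$, the coefficient of $1+d^2$ is at most $1/32$.

The three terms $Q_\phi$, $\phi_0U\cdot P$ and $K\chi\cdot P/\ell$ together are
bounded in modulus by $C_ML^{1/2}$, hence by $\ell$ for large $L$. Since
$\phi_0\ge c$, we get $cY_0-\ell\le Y\le Y_0+\ell$. This implies (\ref{Y1}) and
(\ref{Y2}).

By (\ref{H}) we have $|Y|+\mathfrak U\le C_M\ell$. So integration of (\ref{Y2})
yields $\int_Id^2dt\le C_M\ell$. Estimate (\ref{diss}) follows because $N\le C_*d^2$
and $\int_{\{x_1<\ell\}}|\nabla u|^2\le Cd^2+C\ell^{-2}A$.\eop

\begin{lemma}\label{L.up}
For large $L$ and all good times $t\in(t_0,t_1)$,
\[
\mathfrak U(t)\le\mathfrak U_0(t)+C_M,\qquad\text{where}\quad
\mathfrak U_0(t):=\int_{\{x_1<-1-\tau(t-t_0)/4\}}|u(x,t_0)|^2\,dx .
\]
\end{lemma}
\pf We use the choice (II) with a good time $t_*\in(t_0,t_1)$. The variable
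$s:=(x_1-a)/\rho=3+(x_1+X_1)/\rho$ satisfies
\[
(\partial_t-l\cdot\nabla)s=\frac\tau\rho+\frac{\tau(s-3)}{4\rho}
=\frac{\tau(1+s)}{4\rho}.
\]
This is nonnegative for $|s|\le1$, so $(\partial_t-l\cdot\nabla)\Psi\le0$. Recall
that $\phi_0=0$. At time $t_*$ we have $\Psi=1$ where $x_1+X_1\le-4L$. At time
$t_0$ we have $\Psi=0$ where $x_1>-\rho(t_0)$. Integrating Lemma \ref{L.loc}, we obtain
\[
\mathfrak U(t_*)\le\mathfrak U_0(t_*)+C_M
+C_ML^{1/2}\int_{t_0}^{t_*}\rho(t)^{-3/2}\bigl(1+N(t)\bigr)\,dt .
\]
The times at which $2^jL\le\rho<2^{j+1}L$ form an interval of length at most
$2^{j+2}L/\tau$. By (\ref{diss}) with $\ell=2^jL$, the integral of $1+N$ over this
interval is at most $C_M2^jL$. The last term above is therefore bounded by
$C_M\sum_{j\ge0}2^{-j/2}$.\eop

\begin{theorem}\label{T.step}
There is a constant $C_1\ge1$, independent of $M$, with the following property. If
(\ref{H}) holds with $L\ge L_*(M)$, then
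\[
E_\ell(t)\le C_1\bigl(\ell+r_\ell(t)\bigr)\qquad
\text{for }\ell\ge L\text{ and good times }t\in[t_0,t_1),
\]
where $0\le r_\ell(t)\le E(t_0)$. If $t_1=\infty$, then $r_\ell(t)\to0$ for
$t\to\infty$, uniformly for $\ell$ in bounded subsets of $[L,\infty)$.
\end{theorem}
\pf We increase $L_*(M)$ so that the constant $C_M$ in Lemma \ref{L.up} is at most
$L$. Then (\ref{Y2}) becomes $Y'+cY/\ell\le C(1+\mathfrak U_0/\ell)$. Gronwall's
lemma and (\ref{Y1}) yield
\[
E_\ell(t)\le C\ell+C\,e^{-c(t-t_0)/\ell}E(t_0)
+\frac C\ell\int_{t_0}^te^{-c(t-s)/\ell}\,\mathfrak U_0(s)\,ds .
\]
Here $\mathfrak U_0\le2E(t_0)$. Moreover $\mathfrak U_0(s)\to0$ for $s\to\infty$,
because $u(t_0)\in L^2$.\eop

\section{Main results.}

We recall that $\Omega$, $\varrho_0$, $W$, $U$, $g_1$, $g_2$ are subject only to the
assumptions listed at the beginning of section 2, and that $\tau>0$ is arbitrary.

\begin{theorem}\label{T.main}
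There are constants $M,L_*,C$, depending only on $\Omega,\varrho_0,W,U,g_1,g_2$,
such that any suitable weak solution of (\ref{ns})--(\ref{kin}) satisfies
\begin{equation}\label{M1}
E_\ell(t)\le M\max\{\ell,L_*,E(0)\}\qquad\text{for a.e. }t>0\text{ and all }\ell>0 .
\end{equation}
In particular, $\chi,\chi',\omega\in L^\infty(0,\infty)^3$. In addition there is
$T_*<\infty$, depending on the solution, such that for a.e.\ $t>T_*$ and all
$\ell\ge L_*$,
\begin{gather}
E_\ell(t)\le M\ell,\qquad
\int_t^{t+\ell}\!\!\int_{\{x_1<\ell\}}|\nabla u|^2\,dx\,ds\le C\ell,\label{M2}\\
|\chi(t)|+|\chi'(t)|+|\omega(t)|\le C .\label{M3}
\end{gather}
\end{theorem}
\pf Put $M:=4C_1$ and $L_*:=L_*(M)$, with $C_1$ and $L_*(M)$ from Theorem
\ref{T.step}. Since $E_\ell$ is nondecreasing in $\ell$, at any given time we have
the implication
\begin{equation}\label{half}
E_\ell\le2C_1\ell\ \text{ for all }\ell\ge L\quad\Longrightarrow\quad
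E_\ell\le M\ell\ \text{ for all }\ell\ge L/2 .
\end{equation}

Let $L_0:=\max\{L_*,E(0)\}$, $t_0:=0$ and $t_1<\infty$. The total energy is
essentially bounded on $(0,t_1)$, so (\ref{H}) holds with $L=2^jL_0$ for some
$j\in\mathbb N$. Whenever (\ref{H}) holds with some $L\ge L_0$, we have
$r_\ell\le E(0)\le\ell$ in Theorem \ref{T.step}. By (\ref{half}), it then holds with
$L/2$ as well. After $j$ steps we obtain (\ref{H}) with $L=L_0$. Since $L_0$ does
not depend on $t_1$, this proves (\ref{M1}).

Now suppose that (\ref{H}) holds on some interval $[t_0,\infty)$, with some
$L\ge L_*$. For $\ell\ge E(t_0)$ we have $r_\ell(t)\le\ell$ at all times. For
$L\le\ell\le E(t_0)$ we have $r_\ell(t)\le L$ from some time on, by the last claim
of Theorem \ref{T.step}. So by (\ref{half}), hypothesis (\ref{H}) holds with $L/2$
on $[t_0',\infty)$, for a good time $t_0'$. We start from a number
$L=2^jL_*\ge L_0$ and reach $L=L_*$ after $j$ steps. This gives the first estimate
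in (\ref{M2}), and the second follows from (\ref{diss}).

The bounds on $\chi$, $\chi'=l+U$ and $\omega$ follow from (\ref{W1}) and the
inequality $W+|l|^2+|\omega|^2\le CE_{L_*}$.\eop

For linear springs, (\ref{M1}) says that the amplitude never exceeds
$C(1+E(0))^{1/2}$, and (\ref{M3}) says that it eventually does not exceed $C$. This
is true in particular if the stream or the loads oscillate at a natural frequency
of the structure.

Next suppose that $U=\tau e_1$ and $g_1=g_2=0$. Let $\mathcal A$ be the set of
triples $(\chi,R,u)$, defined for all $t\in\R$, such that $u$ is solenoidal and
rigid on the body, (\ref{kin}) holds, (\ref{weak}) holds for test fields with
compact support in $\R^3\times\R$, and (\ref{M2}) holds for a.e.\ $t\in\R$ and all
$\ell\ge L_*$. We use locally uniform convergence for $(\chi,R)$, and convergence in
$L^2_{loc}(\R^3\times\R)$ for $u$.

\begin{corollary}\label{C.attr}
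The set $\mathcal A$ is nonempty, compact and invariant under shifts in time. For
any suitable weak solution and any sequence $t_j\to\infty$, a subsequence of
$(\chi,R,u)(\cdot+t_j)$ converges to an element of $\mathcal A$.
\end{corollary}
\pf Consider a sequence of such shifts, or a sequence in $\mathcal A$, and write
$u_j=(R_j)_*v_j$. By (\ref{M2}) and (\ref{weak}), the functions $\chi_j$, $R_j$ and
$\int\varrho_0\,v_j\cdot a$ with $a\in\mathcal C$ are bounded and equi-Lipschitz on
compact time intervals. We pass to a subsequence along which they converge.

These integrals determine the weak $L^2_{loc}$-limit of $v_j(t)$. Indeed, let $v$
be the difference of two limit points. Then $v$ is a harmonic gradient outside
$B_1$, and $\int_{B_r}|v|^2=O(r)$. Hence $v=O(|x|^{-2})$. So $v$ belongs to
$\mathcal H$ and is orthogonal to $\mathcal C$, which means $v=0$.

The gradient bound in (\ref{M2}) and Ehrling's lemma now give strong convergence in
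$L^2_{loc}(\R^3\times\R)$. Equations (\ref{kin}), (\ref{weak}) and the bounds
(\ref{M2}) pass to the limit. Theorem \ref{T.ex} shows that $\mathcal A$ is
nonempty.\eop

We end by showing that superlinear growth in (\ref{W1}) cannot be weakened to
linear growth. The next theorem applies, for example, to
$W=F_0(1+|\chi|^2)^{1/2}$, which satisfies (\ref{W2}).

\begin{theorem}\label{T.sharp}
Let $U=\tau e_1$ and $g_1=g_2=0$. Instead of (\ref{W1}), suppose that
$|\nabla_\chi W|\le F_0$. There is $c_0>0$, depending only on $\Omega$, such that any
suitable weak solution satisfies
\[
\liminf_{t\to\infty}\chi_1(t)/t\ge\tau-(\tau F_0/c_0)^{1/2}.
\]
Thus the displacement is unbounded if $\tau>F_0/c_0$.
\end{theorem}
\pf Since $u$ is rigid on the body, Sobolev's inequality gives
$\|\nabla u\|_2^2\ge c_0|l|^2$. Inequality (\ref{LEI}) with $\phi=1$ yields
$E'+\|\nabla u\|_2^2\le\tau\,\partial_{\chi_1}W\le\tau F_0$. Therefore
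\[
\int_0^t|l|\,ds\le\bigl(t\,(E(0)+\tau F_0t)/c_0\bigr)^{1/2}.
\]
The claim follows because $\chi_1(t)=\chi_1(0)+\tau t+\int_0^tl_1\,ds$.\eop

\end{document}
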